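\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[numbers, comma]{natbib}
\usepackage{fullpage, booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Feedback in Dynamic All-Pay Auctions:\\ Irrelevance and Its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goel, Yan and Zeidel showed that partition feedback does not affect payoffs in a two-player, two-stage all-pay auction when first-stage bids are pure. We prove that payoffs are zero in every Nash equilibrium, for any number of players and stages and any prizes, provided that feedback is public and reports separately, possibly with noise, on each player's latest bid. None of these conditions on feedback can be dropped. For unrestricted feedback and identical prizes, we find the exact range of equilibrium revenue whenever there are at least three stages or a message can precede the bidding. With two players and a prize of $1$, the range is $[3-2^{4/3},1]\approx[0.480,1]$.
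\end{abstract}

\section{Introduction}

The organizer of a long contest usually sees part of the contestants' spending before the contest ends. A sponsor reviews prototypes, a platform scores preliminary submissions, and an employer evaluates candidates for promotion. The organizer must decide what to pass on, and to whom. Since early spending cannot be recovered, this decision may affect how much of the prize is competed away.

\citet{gyz} prove that in a benchmark model it does not. Two players bid over two stages for a prize of known common value, and after stage 1 each learns which cell of a fixed partition contains the rival's bid. If every cell contains its infimum, then both players and the auctioneer earn zero in every sequential equilibrium with pure stage 1 bids. In this paper, we ask whether irrelevance holds for all equilibria and all feedback policies, and how large the failure can be if it does not.

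Our first result removes the restrictions on equilibria and on partitions, and goes beyond partitions. Suppose that the auctioneer publishes, after each stage, a separate report on each player's latest bid. Reports may be noisy and may adapt to earlier reports. Then every Nash equilibrium gives every player zero, for any number of players, any number of stages and any prizes (Theorem~\ref{thm:irrelevance}).

Irrelevance is false for general feedback, already with two players and two stages. If one player is privately told whether the rival's bid falls below a secret random cutoff, she can earn $1/6$ of the prize. If the auctioneer publicly names the leader, with noise, both players can earn positive rents. With three stages, public reports that depend on a player's own past bids also leave rents (Proposition~\ref{prop:examples}).

We therefore turn to the set of all feedback policies. Provided that a message can be sent before the penultimate stage, the equilibrium distributions of total bids below $1$ are exactly those at which no player wants to raise his total (Proposition~\ref{prop:char}). For identical prizes we minimize revenue over this set in closed form (Theorem~\ref{thm:range}). With two players, feedback can leave the players $2^{4/3}-2\approx 52\%$ of the prize, and never more.

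\subsection*{Literature review}

The closest work is \citet{gyz}, whose Theorem 1 we extend. Our Lemma~\ref{lem:imitate} replaces their observation that a player should generate a signal as cheaply as possible, which has no direct counterpart when signals are noisy. Rent dissipation in the static auction is analyzed by \citet{bkv} and, for general prizes, by \citet{bk}. Lemma~\ref{lem:top} adapts arguments about the highest and lowest bids from these papers and from \citet{siegel09}. We use the equilibrium with head starts of \citet{konrad} and \citet{siegel14}. \citet{hirata} studies a two-stage all-pay auction with asymmetric valuations.

Feedback design in other contest models is studied by \citet{aoyagi}, \citet{ederer}, \citet{ely} and \citet{hinnosaar}, and private signals about a rival's action appear in the espionage games of \citet{sy}. Our unrestricted policies are mediators in the tradition of \citet{forges} and \citet{myerson}, who can observe play as in \citet{mr}. The scheme of recommending actions and punishing disobedience comes from that literature. The idea of bounding revenue through upward deviations alone is used by \citet{bbm} for first-price auctions with general information about values. Here values are known, and downward deviations lose their force because bids are sunk.

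Section 2 sets up the model, Section 3 contains the results, and Section 4 lists what remains open. Lemmas and propositions are proved in the Appendix.

\section{Model}

\subsection{Multi-stage all-pay auction}

There are $n\ge2$ players and $T\ge2$ stages. In stage $t$ the players simultaneously choose bids $b_{it}\in[0,1]$. Let $x_{it}=b_{i1}+\dots+b_{it}$, with $x_{i0}=0$. Write $b_i=x_{iT}$ for player $i$'s \emph{total} and $b=(b_1,\dots,b_n)$. Prizes $1=v_1\ge\dots\ge v_n=0$ are awarded in order of totals, with ties broken uniformly at random. Player $i$'s expected prize $p_i(b)$ is nondecreasing in $b_i$, and his utility is $p_i(b)-b_i$. The model of \citet{gyz} has $n=T=2$.

\subsection{Feedback policy}

A \emph{feedback policy} sends each player a message after each stage $t<T$. The profile of messages is drawn from a distribution that may depend on all past bids and messages. A policy may also send \emph{opening messages} before stage 1. A player observes only his own bids and messages. Message spaces are standard Borel, and policies and strategies are Borel kernels.

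The irrelevance result concerns the following class.

\begin{assumption}\label{ass}
The policy is
\begin{enumerate}
\item \emph{public}: all players receive the same opening message $s_0$ (possibly blank) and the same message $s_t$ after stage $t$;
\item \emph{separate}: for $t\ge1$, $s_t=(s_{1t},\dots,s_{nt})$, the components are independent given past bids and messages, and the law of $s_{it}$ depends only on $h_{t-1}=(s_0,\dots,s_{t-1})$ and on player $i$'s bids;
\item \emph{memoryless}: this law depends on player $i$'s bids only through $b_{it}$.
\end{enumerate}
\end{assumption}

Every partition of the bid space given by a Borel map satisfies Assumption~\ref{ass}, whether or not its cells contain their infima. So do publishing bids with independent errors, publishing each bid with some probability, and comparing bids with publicly drawn cutoffs.

\subsection{Equilibrium}

A strategy $\beta_i$ gives a distribution of $b_{it}$ for each stage and each history of own bids and messages. \emph{Equilibrium} means Nash equilibrium, so our necessary conditions apply to every refinement. By perfect recall, a deviating player may use, and remember, private random draws \citep{aumann}.

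We call one of our constructed equilibria \emph{sequential} if each strategy is optimal at every information set and no beliefs have to be chosen freely. That is, at every information set either all past bids have been disclosed, or beliefs follow by Bayes' rule from the opponents' equilibrium strategies. These are the beliefs obtained from vanishing trembles, as in \citet{gyz}.

\subsection{Total equilibrium bids}

Player $i$'s payoff is $u_i=\E[p_i(b)-b_i]$, and the auctioneer's profit is
\[
\pi=\E\Big[\sum_i b_i\Big]-\sum_q v_q=-\sum_i u_i .
\]
A player can always bid nothing, so $u_i\ge0$ and $\pi\le0$ in every equilibrium.

\section{Theoretical Results}

\subsection{Irrelevance result}

The one-stage auction has a symmetric equilibrium in which bids are atomless on $[0,1]$ and every bid in $[0,1]$ earns zero \citep{bk}. We call it the \emph{static equilibrium}. Under any policy, it is an equilibrium for all players to wait until stage $T$ and then play the static equilibrium, ignoring their messages. Under Assumption~\ref{ass}, all other equilibria give the same payoffs.

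\begin{theorem}\label{thm:irrelevance}
For any $n$, $T$ and prizes, any policy satisfying Assumption~\ref{ass}, and any Nash equilibrium,
\[
u_1=\dots=u_n=0\quad\text{and}\quad \pi=0 .
\]
\end{theorem}

When early bids are mixed, players hold private information about their head starts, and a player with a small head start can have a positive continuation payoff. We do not solve the continuation games. Instead we show that the largest head start consistent with the public history never earns a rent. At the start of the game, the only head start is the largest one.

Fix a policy satisfying Assumption~\ref{ass} and an equilibrium $\beta$. Write $\omega_{jt}=(b_{j1},\dots,b_{jt})$. The first step is that the reports preserve independence.

\begin{lemma}\label{lem:indep}
There are kernels $\nu_{jt}(\cdot\mid h_{t-1})$ with the following property. Whatever strategy player $i$ uses against $\beta_{-i}$, given all his information once he has bid in stage $t$, the sequences $\omega_{jt}$, $j\ne i$, are independent with laws $\nu_{jt}(\cdot\mid h_{t-1})$. Under $\beta$, all $n$ sequences are independent with these laws given $h_{t-1}$.
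\end{lemma}

Thus, from player $i$'s point of view, the law of the next message depends only on $(h_{t-1},b_{it})$. His expected utility from ending with total $z$ is a function $U_i(z\mid h_{T-1})$, computed against independent opponents. The next lemma applies to this last stage.

\begin{lemma}\label{lem:top}
Let $b_1,\dots,b_n$ be independent, bounded and nonnegative, and let $U_j(z)=\E[p_j(z,b_{-j})]-z$. Suppose that for every $j$ and every rational $z\in[0,1]$, $U_j(b_j)\ge U_j(z)$ almost surely on $\{b_j<z\}$. Then $\essinf U_i(b_i)\le0$ for every $i$.
\end{lemma}

Now fix a player $i$. Let $Q_t(h,\omega)$ be his expected utility if $h_{t-1}=h$, his bids through stage $t$ are $\omega$, and he follows $\beta_i$ afterwards. Let $x^-(\omega)$ be the sum of the first $t-1$ entries of $\omega$. A player can imitate another version of himself, at a cost of at most the excess of his own sunk bids.

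\begin{lemma}\label{lem:imitate}
For every $t$ and almost every $h=h_{t-1}$, if $\omega$ and $\omega'$ are independent draws from $\nu_{it}(\cdot\mid h)$, then almost surely
\[
Q_t(h,\omega')\le Q_t(h,\omega)+\big(x^-(\omega)-x^-(\omega')\big)^+ .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:irrelevance}]
Let $m_t(h)$ and $m_t^-(h)$ be the essential suprema of $x_{it}$ and of $x_{i,t-1}$ under $\nu_{it}(\cdot\mid h)$. We prove by backward induction that, for almost every $h=h_{t-1}$,
\begin{equation}\label{eq:claim}
\essinf_{\omega\sim\nu_{it}(\cdot\mid h)}Q_t(h,\omega)\le0 .
\end{equation}

In stage $T$, a player $j$ who is about to reach a total $b_j<z\le1$ can reach $z$ instead. Since $\beta$ is an equilibrium, the hypothesis of Lemma~\ref{lem:top} holds given almost every $h_{T-1}$. This proves \eqref{eq:claim} for $t=T$.

Suppose \eqref{eq:claim} holds for $t$. In Lemma~\ref{lem:imitate}, the last term is almost surely at most $m_t^-(h)-x^-(\omega')$. Taking the essential infimum over $\omega$ gives
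\begin{equation}\label{eq:bound}
Q_t(h_{t-1},\omega_{it})\le m_t^-(h_{t-1})-x_{i,t-1}\quad\text{almost surely.}
\end{equation}
Let $t\ge2$. We have $x_{i,t-1}\le m_{t-1}(h_{t-2})$ almost surely, and $h_{t-1}$ includes $h_{t-2}$. Hence $m_t^-(h_{t-1})\le m_{t-1}(h_{t-2})$ almost surely. Taking expectations in \eqref{eq:bound} given $(h_{t-2},\omega_{i,t-1})$ yields
\[
Q_{t-1}(h_{t-2},\omega_{i,t-1})\le m_{t-1}(h_{t-2})-x_{i,t-1}.
\]
Given $h_{t-2}$, the right side has essential infimum zero. This proves \eqref{eq:claim} for $t-1$.

For $t=1$, inequality \eqref{eq:bound} reads $Q_1\le0$. Thus $u_i\le0$, and so $u_i=0$.
\end{proof}

\subsection{Policies that leave rents}

Our constructions use the following continuation after bids are disclosed. For two players it is the head start equilibrium of \citet{konrad} and \citet{siegel14}, stated as Lemma 2 in \citet{gyz}.

\begin{lemma}\label{lem:head}
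Suppose there is a single prize and the cumulative bids $x_1\ge\dots\ge x_n$ are common knowledge before the last stage. Let $d=x_1-x_2$. The following is an equilibrium of the last stage. If $d\ge1$, everyone bids zero. If $d<1$, players 1 and 2 each bid zero with probability $d$ and otherwise draw a total uniformly from $(x_1,x_2+1)$, while the others bid zero. Including sunk bids, player $i$ obtains
\[
W_i(x)=\min\Big\{1-x_i,\ -\min\big\{x_i,\max_{j\ne i}x_j\big\}\Big\}.
\]
In particular, $W_i\le0$, and $W_i$ is nonincreasing in $x_i$.
\end{lemma}

Each of the following two-player policies gives up one part of Assumption~\ref{ass}. None uses opening messages.

\begin{enumerate}
\item \emph{Secret cutoff} ($T=2$, not public). The auctioneer draws $c$ uniformly from $(0,1)$. Player 2 alone is told $c$ and whether $b_{11}<c$.
\item \emph{Noisy leader} ($T=2$, not separate). If one stage 1 bid is $2/3$ and the other is $0$, the auctioneer publicly names the higher bidder with probability $4/5$ and the lower bidder with probability $1/5$. If both bids are $0$, each player is named with probability $2/55$. In all remaining events both bids are disclosed.
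\item \emph{Hidden target} ($T=3$, not memoryless). After stage 1 the auctioneer announces $s$, drawn uniformly from $[0,1/2)$. Let $\tau=\frac12+\big((b_{11}+s)\bmod\frac12\big)$. After stage 2 she announces ``pass'' if $x_{12}=\tau$, and announces $x_{12}$ otherwise.
\end{enumerate}

\begin{proposition}\label{prop:examples}
The secret cutoff policy has a sequential equilibrium with $(u_1,u_2)=(0,\frac16)$. The noisy leader policy has a sequential equilibrium with $(u_1,u_2)=(\frac1{180},\frac1{180})$. The hidden target policy has an equilibrium with $(u_1,u_2)=(\frac14,0)$.
\end{proposition}

Under the secret cutoff, player 1 bids uniformly in stage 1, and player 2 bids $c$ exactly when she knows that this wins. Player 1 still wins with probability equal to his bid, but player 2 never pays for a losing bid. If the same message were public, Theorem~\ref{thm:irrelevance} would eliminate her rent.

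\subsection{Range of profits}

We now allow every feedback policy. For $\rho>1$, let
\[
R(\rho)=\rho(\rho-1)\left[\Big(\frac{\rho}{\rho-1}\Big)^{\frac1{2\rho-1}}-1\right].
\]

\begin{theorem}\label{thm:range}
Suppose there are $k$ prizes of value $1$, where $1\le k<n$, and the other prizes are zero.
\begin{enumerate}
\item For every $T$, every feedback policy and every Nash equilibrium,
\[
-kR(n/k)\le\pi\le0 .
\]
\item If $T\ge3$, or if $T=2$ and opening messages are allowed, every value in this interval is the profit in an equilibrium under some policy. For $k=1$, the equilibrium can be taken to be sequential.
\end{enumerate}
\end{theorem}

Thus $R(n/k)$ is the largest share of the prize money that feedback can leave to the players. We have $R(2)=2^{4/3}-2\approx0.520$ and $R(3)\approx0.507$. The share tends to $1/2$ as $n/k\to\infty$, and to $1$ as $n/k\to1$.

\subsection{Equilibrium characterization}

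No policy can deter a player from raising his last bid, because nobody moves afterwards. This turns out to be the only constraint.

\begin{definition}
A distribution of totals is \emph{top-up proof} if for every $i$, every $z\in[0,1]$ and every Borel set $B\subseteq[0,z)$,
\[
\E\Big[\big(p_i(z,b_{-i})-z-p_i(b)+b_i\big)\one\{b_i\in B\}\Big]\le0 .
\]
\end{definition}

These constraints are linear in the distribution. They are equivalent to requiring that, for each $i$ and almost every $b_i$,
\begin{equation}\label{eq:topup}
\E\big[p_i(z,b_{-i})-p_i(b)\mid b_i\big]\le z-b_i\qquad\text{for all }z\in(b_i,1].
\end{equation}
Indeed, they give \eqref{eq:topup} for all rational $z$ outside a single null set, and monotonicity of $p_i$ extends it to the remaining $z$.

\begin{proposition}\label{prop:char}
For any prizes, the distribution of totals in any equilibrium under any policy is top-up proof. Conversely, suppose $T\ge3$, or $T=2$ and opening messages are allowed. Then every top-up proof distribution on $[0,1)^n$ arises in an equilibrium under some policy. With a single prize, the equilibrium can be taken to be sequential.
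\end{proposition}

It remains to minimize revenue over top-up proof distributions. For a single prize, a natural candidate has one player bid uniformly on $[0,1]$ and the others bid zero, which raises $1/2$. One can do better by having losers sometimes bid small positive amounts. A player asked for such a bid does not know whether he is a loser or a winner with a low bid, and so he is less tempted to raise it.

\begin{proposition}\label{prop:lp}
With $k$ prizes of value $1$, every top-up proof distribution satisfies $\E[\sum_i b_i]\ge k\,(1-R(n/k))$. Equality holds for some top-up proof distribution on $[0,1)^n$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Part 1 follows from $\pi\le0$, the first claim of Proposition~\ref{prop:char}, and Proposition~\ref{prop:lp}. For part 2, the minimizer in Proposition~\ref{prop:lp} and the static equilibrium are both top-up proof distributions on $[0,1)^n$. Their profits are $-kR(n/k)$ and $0$. Their mixtures are top-up proof and give every profit in between, and Proposition~\ref{prop:char} implements each mixture.
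\end{proof}

\section{Conclusion}

Feedback is irrelevant for payoffs in a common-value dynamic all-pay auction as long as it consists of public, separate reports on current bids. This holds for all equilibria, prize structures and horizons. Other policies cannot raise the auctioneer's profit, but they can leave the players more than half of the prize money, and Theorem~\ref{thm:range} gives the exact limit.

Some questions remain. With exactly two stages and no opening message, the bound of Theorem~\ref{thm:range} is valid, but we have not determined the best constant. For two players, our results place the largest total rent between $1/6$ and $2^{4/3}-2$. Exact rank feedback is not separate, so Theorem~\ref{thm:irrelevance} does not cover its mixed equilibria. Finally, for unequal prizes, Proposition~\ref{prop:char} leads to a linear program for minimum revenue that we have not solved.

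\appendix
\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:indep}]
Let $\nu_{j1}(\cdot\mid h_0)$ be the law of $b_{j1}$ under $\beta_j$. Given $\nu_{jt}$ and any $h_{t-1}$, draw $\omega_{jt}$ from $\nu_{jt}(\cdot\mid h_{t-1})$ and then draw $s_{jt}$ according to the policy. The conditional law of $\omega_{jt}$ given $s_{jt}$ has a version that is jointly Borel in $(h_{t-1},s_{jt})$ \citep[Proposition 7.27]{bs}. Append to it a bid drawn from $\beta_j$ at $(\omega_{jt},h_t)$, and call the result $\nu_{j,t+1}(\cdot\mid h_t)$.

Both claims hold for $t=1$. If they hold for $t$, then under the same conditioning the pairs $(\omega_{jt},s_{jt})$, $j\neq i$, are independent of one another and of $s_{it}$, by Assumption~\ref{ass}. Conditioning on $s_t$ therefore updates each factor separately, in the way just described. The next bids use independent randomization, so the claims hold for $t+1$.
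\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:top}]
Suppose $U_i(b_i)\ge\delta>0$ almost surely. Let $\bar m$ be the top of the support of $b_i$, so $\bar m\le1-\delta$. Fix a rational $z\in(\bar m,\bar m+\delta/2)$.

For $j\ne i$, let $J$ be the number of players other than $i$ and $j$ who bid at least $z$, and let $P=\E[v_{1+J}]$. Any bid of player $i$ up to $\bar m$ earns an expected prize of at most $P$. Hence $\delta\le P-b_i$ almost surely, and $P\ge\delta+\bar m$. The bid $z$ by player $j$ beats $i$, so it earns an expected prize of at least $P$. Thus $U_j(z)\ge\delta/2$. By hypothesis,
\begin{equation}\label{eq:low}
U_j(b_j)\ge\delta/2\quad\text{almost surely on }\{b_j<z\}.
\end{equation}
This also holds for $j=i$.

Let $m<z$ be the lowest point in the union of the supports, and let it belong to the support of $b_j$. A player receives nothing unless some rival bids weakly less than he does. So \eqref{eq:low} gives $\sum_{l\ne j}\Pr[b_l\le m+\varepsilon]\ge\delta/2$ for all small $\varepsilon>0$. It follows that some player $l$ has an atom at $m$. By \eqref{eq:low}, his expected prize $P'$ from bidding $m$ is positive.

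Nobody bids below $m$. If exactly $q$ players, including $l$, bid $m$, then $l$ receives the average of $v_{n-q+1},\dots,v_n$. Since $v_n=0$, this is at most $\frac{n-1}{n}v_{n-q+1}$. Any higher bid would give him at least $v_{n-q+1}$. Thus a rational bid slightly above $m$ earns an expected prize of at least $\frac n{n-1}P'$ and is strictly better than $m$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:imitate}]
Consider the following deviation. Player $i$ follows $\beta_i$ before stage $t$ and draws his stage $t$ bid without yet submitting it. This determines $\omega$. He also draws $\omega'$ independently from $\nu_{it}(\cdot\mid h)$. If the asserted inequality holds, he continues with $\omega$ and $\beta_i$.

Otherwise he imitates $\omega'$. In stages $t,\dots,T-1$ he submits the bids of a fictitious player who has the sequence $\omega'$ and follows $\beta_i$ afterwards. In stage $T$ he draws the fictitious player's total $z$. He reaches $z$ if this is feasible, and bids zero if not.

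By Lemma~\ref{lem:indep} and memorylessness, the messages and the opponents' totals have the same joint law with $z$ as they would for the fictitious player. Let $X$ be the actual cumulative bid before stage $T$. It exceeds the fictitious one by $x^-(\omega)-x^-(\omega')$. There are three cases.
\begin{itemize}
\item If $X\le z\le X+1$, the two utilities are equal.
\item If $z<X$, the actual prize is weakly higher, and the extra cost is $X-z\le x^-(\omega)-x^-(\omega')$.
\item If $z>X+1$, the actual utility is at least $-X$, and the fictitious utility is at most $1-z<-X$.
\end{itemize}
So imitation yields at least $Q_t(h,\omega')-(x^-(\omega)-x^-(\omega'))^+$. This exceeds $Q_t(h,\omega)$ whenever imitation is used. In equilibrium, that event must have probability zero.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:head}]
If $d\ge1$, player 1 wins without bidding, and a rival can at best tie at an extra cost of $1$. Let $d<1$. The totals of players 1 and 2 have distribution function $z-x_2$ on $[x_1,x_2+1]$, and player 1's total is at least $x_1$. Hence any feasible total $z$ of any player $i$ wins with probability at most $(z-x_2)^+$. It yields at most $-\min\{z,x_2\}\le-\min\{x_i,x_2\}$. The prescribed bids attain this bound, which equals $W_i(x)$.
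\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
\emph{Secret cutoff.} Player 1 bids uniformly on $[0,1]$ in stage 1 and always bids zero in stage 2. Player 2 bids zero in stage 1. She then bids $c$ if told that $b_{11}<c$, and zero otherwise.

Whatever his stage 1 bid, player 1 wins with a total $z$ exactly when $c<z$, up to a null event. His utility is $\min\{z,1\}-z$, so his strategy is optimal everywhere and $u_1=0$.

Player 2's stage 1 bid affects neither her message nor player 1's behavior. If told that $b_{11}<c$, she obtains $\min\{z/c,1\}-z$ from a total $z$. This is maximized at $z=c$, with value $1-c$. Otherwise she obtains $(z-c)^+/(1-c)-z$ for $z\le1$. This is nonpositive and vanishes at $z=0$ and $z=1$. Her strategy is therefore optimal, and $u_2=\int_0^1c(1-c)\,dc=1/6$. After an off-path stage 1 bid $y>0$, she optimally reaches the total $\max\{y,c\}$ in the first case and $1$ in the second.

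\medskip
\emph{Noisy leader.} Each player bids $2/3$ in stage 1 with probability $1/12$, and zero otherwise. After disclosure the players follow Lemma~\ref{lem:head}. Given that a particular player is named, the stage 1 bids of the named player and the other player are $(0,0)$, $(\frac23,0)$ and $(0,\frac23)$ with odds
\[
\tfrac{121}{144}\cdot\tfrac2{55}:\tfrac{11}{144}\cdot\tfrac45:\tfrac{11}{144}\cdot\tfrac15=2:4:1 .
\]
Totals are then chosen as follows, where $U$ denotes the uniform distribution and $\delta$ a point mass.
\begin{center}
\begin{tabular}{lclc}
\toprule
Role and stage 1 bid & $\Pr[\text{rival bid }2/3]$ & Law of total & Payoff\\
\midrule
named, $0$ & $1/3$ & $U[0,\frac13]$ & $1/9$\\[2pt]
named, $2/3$ & $0$ & $\frac12\delta_{2/3}+\frac12U[\frac23,1]$ & $0$\\[2pt]
other, $0$ & $2/3$ & $\frac16\delta_0+\frac12U[0,\frac13]+\frac13U[\frac23,1]$ & $0$\\[2pt]
other, $2/3$ & $0$ & $\delta_{2/3}$ & $1/3$\\
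\bottomrule
\end{tabular}
\end{center}
On the intervals $(0,\frac13]$, $(\frac13,\frac23)$ and $(\frac23,1]$, the utility of a total $z$ in the first row is $\frac19$, $\frac49-z$ and $\frac{1-z}3$, respectively. In the third row it is $0$, $\frac13-z$ and $0$, and $z=0$ also yields $0$. On $[\frac23,1]$, the utility is $0$ in the second row and $1-z$ in the fourth. Tying with an atom is worse than slightly outbidding it, and totals above $1$ yield negative utility. So each row is a best response.

A player who bids $0$ in stage 1 is named with probability $\frac{11}{12}\cdot\frac2{55}+\frac1{12}\cdot\frac15=\frac1{20}$. He obtains zero in every other event, so he expects $\frac1{20}\cdot\frac19=\frac1{180}$. A player who bids $2/3$ expects
\[
\tfrac{11}{12}\cdot\tfrac15\cdot\tfrac13-\tfrac1{12}\cdot\tfrac23=\tfrac1{180}.
\]
Any other bid is disclosed and yields at most zero.

\medskip
\emph{Hidden target.} Player 1 draws $b_{11}$ uniformly from $[0,1/2)$ and raises his cumulative bid to $\tau$ in stage 2. Player 2 bids zero in the first two stages. After ``pass'' both bid zero. After any other announcement they follow Lemma~\ref{lem:head} for the cumulative bids $(x_{12},0)$.

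On path, $\tau$ is uniform on $[1/2,1)$ and independent of $s$. Player 2's bids affect nothing that player 1 sees, and a total $z\le1$ gives her $(2z-1)^+-z\le0$. For any $b_{11}$, the target is uniform on $[1/2,1)$. Player 1 obtains at most $1-\tau$ if he passes, and at most zero if he does not. His strategy attains the resulting bound $\E[1-\tau]=1/4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:char}]
Fix an equilibrium, a player $i$, a number $z\le1$ and a Borel set $B\subseteq[0,z)$. Player $i$ can follow his strategy, except that he raises his last bid to reach $z$ whenever his total would have been in $B$. This is feasible and does not affect the other totals. His gain is the expectation in the definition of top-up proofness, which must therefore be nonpositive.

Conversely, fix a top-up proof distribution on $[0,1)^n$. Just before stage $T-1$, the auctioneer draws a vector from it and privately recommends the $i$th coordinate to player $i$. She uses only recommendations at which \eqref{eq:topup} holds, which excludes a null set. Earlier messages are blank. A player \emph{complies} if he bids zero before stage $T-1$ and bids his recommendation in that stage. After stage $T-1$, the auctioneer sends a blank message if everyone has complied, and discloses all bids otherwise.

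The players comply, and they bid zero after the final blank message. After disclosure they follow Lemma~\ref{lem:head} if there is a single prize. For other prizes, everyone who complied bids $1$.

In either case, a player who alone fails to comply obtains at most zero. In the second case this is because he needs a total of at least $1$ to avoid the last place. A player who complies learns nothing from the final blank message. By \eqref{eq:topup}, he does not gain from any higher total up to $1$. A total of $1$ would win the first prize for sure, so his expected utility given his recommendation is at least zero. Hence neither a total above $1$ nor noncompliance is profitable.

With a single prize, play after disclosure is optimal by Lemma~\ref{lem:head}. The only other off-path information sets are those of a player who has already failed to comply and awaits disclosure. His bids do not affect the others' bids before stage $T$, and $W_i$ is nonincreasing in $x_i$. It is therefore optimal for him to bid zero until then. With this specification the equilibrium is sequential.
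\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lp}]
Let $\rho=n/k$, $N=\rho-1$, $\theta=N/\rho$ and $\bar r=(\rho/N)^{2/(1+\theta)}$.

\medskip
\emph{Step 1: auxiliary functions.} For $r\in[1,\bar r]$, define
\[
y(r)=\frac{\rho^2r^{-\theta}-N^2r}{\rho^2-N^2},\qquad
e(r)=1-N\theta(\bar r-r),\qquad
\ell(r)=e(r)-1+y(r).
\]
The function $y$ decreases from $1$ to $0$ and satisfies $y'=-N\theta-\theta y/r$. Hence $\ell'=-\theta y/r$. So $\ell$ decreases strictly from $\kappa:=\ell(1)=e(1)$ to $\ell(\bar r)=0$, while $e$ increases from $\kappa$ to $1$. Since $2/(1+\theta)=1+1/(2\rho-1)$ and $\rho+N^2=1+\rho N$,
\[
\rho\kappa=\rho-N^2(\bar r-1)=1-R(\rho).
\]
We must therefore show that the minimum revenue is $n\kappa$.

Define a continuous increasing function $\psi$ on $[0,\infty)$ by
\[
\psi(\ell(r))=\kappa-\theta(r-1)\quad\text{for }r\in[1,\bar r],\qquad \psi(z)=z\quad\text{for }z\ge\kappa .
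\]
Omitting the argument $r$, we have $\psi(e)=e=\kappa+N\theta(r-1)$, and so
\begin{equation}\label{eq:psi1}
N\psi(\ell)+\psi(e)=\rho\kappa,\qquad \psi(e)-\psi(\ell)=N(r-1).
\end{equation}
We also have
\begin{equation}\label{eq:psi2}
\int_\ell^e(z-\ell)\,d\psi(z)=N\big(\ell-\psi(\ell)\big).
\end{equation}
Indeed, both sides vanish at $r=1$. The left side equals $(e-\ell)\psi(e)-\int_\ell^e\psi(z)\,dz$, so its derivative in $r$ is
\[
(e-\ell)e'-\ell'\big(\psi(e)-\psi(\ell)\big)=(1-y)N\theta+\frac{\theta y}{r}N(r-1)=N\theta\Big(1-\frac yr\Big).
\]
This equals $N(\ell'+\theta)$, the derivative of the right side.

\medskip
\emph{Step 2: lower bound.} Take a top-up proof distribution, which we may assume has finite expected revenue. Let $w$ be the $k$th highest total, and let $L_i=1-p_i(b)$. Then $\sum_iL_i=kN$. Moreover, $L_i>0$ implies $b_i\le w$, and $L_i<1$ implies $b_i\ge w$. A player who raises his total to some $z>w$ wins for sure, so \eqref{eq:topup} implies
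\begin{equation}\label{eq:ic}
\E\big[L_i\one\{w<z\}\mid b_i\big]\le z-b_i\qquad\text{for all }z\in(b_i,1].
\end{equation}
Set
\[
D_i=b_i-\psi(b_i)+\frac{L_i}{N}\big(N\psi(b_i)+\psi(w)-\rho\kappa\big).
\]
Using $\sum_iL_i=kN$ and $\sum_i(1-L_i)=k$, we obtain
\begin{equation}\label{eq:sum}
\sum_ib_i-n\kappa=\sum_iD_i+\sum_i(1-L_i)\big(\psi(b_i)-\psi(w)\big).
\end{equation}
The last sum is nonnegative. It suffices to show that $\E[D_i\mid b_i]\ge0$.

If $b_i\ge\kappa$, then $\psi(b_i)=b_i$. When $L_i>0$ we also have $\psi(w)=w\ge\kappa$. Hence $D_i\ge0$. If $b_i=\ell(r)<\kappa$, then \eqref{eq:psi1} gives
\[
D_i=\ell-\psi(\ell)+\frac{L_i}N\big(\psi(w)-\psi(e)\big)
\ge\ell-\psi(\ell)-\frac1N\int_\ell^eL_i\one\{w<z\}\,d\psi(z),
\]
because $w\ge\ell$ when $L_i>0$. Since $e\le1$, we may apply \eqref{eq:ic} inside the integral. Then \eqref{eq:psi2} gives $\E[D_i\mid b_i]\ge0$.

\medskip
\emph{Step 3: attainment.} For $\xi=\ell(r)$, write $e_\xi=e(r)$ and $y_\xi=y(r)$, so that $e_\xi-\xi=1-y_\xi$. Let $\mu$ be the measure on $[0,\kappa]$ with distribution function
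\[
M(\ell(r))=Cr^{-1/\rho}.
\]
It has an atom at $0$ and a density on $(0,\kappa)$. Choose $C>0$ so that
\[
\mu(d\xi)\,\one\{\xi<w<e_\xi\}\,dw
\]
is a probability law for a pair $(\xi,w)$. Draw $w$ from its marginal law. Choose $k$ winners uniformly at random and give each of them the total $w$. Give each other player an independent draw from the conditional law of $\xi$ given $w$. All totals lie in $[0,1)$, and the losers are strictly below $w$.

We compute player $i$'s belief given his total. He is a loser with probability $\theta$, so on this event $(b_i,w)$ has the measure $\theta\mu(d\xi)\one\{\xi<w<e_\xi\}\,dw$. Its first marginal is $\theta(1-y_\xi)\mu(d\xi)$.

He is a winner with probability $1/\rho$. Since $e_\xi\ge\kappa$ for all $\xi$, the density of $w$ at a point $z\in(0,\kappa)$ is $M(z)$. Differentiating the definition of $M$ and using $\ell'=-\theta y/r$ gives $M(z)=Ny_zM'(z)$. So on the event that he wins with a total below $\kappa$, his total has the measure $M(z)\,dz/\rho=\theta y_z\,\mu(dz)$. This formula also holds at the atom, because $y_0=0$.

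Adding the two parts, the law of $b_i$ on $[0,\kappa)$ is $\theta\mu$. Therefore, for almost every $b_i=\xi<\kappa$,
\[
\Pr[L_i=1,\ w\le z\mid b_i=\xi]=\min\{z,e_\xi\}-\xi\qquad\text{for all }z>\xi .
\]
Raising the total to $z$ helps only on this event, so \eqref{eq:topup} holds. A player with $b_i\ge\kappa$ wins almost surely and gains nothing from raising. The distribution is thus top-up proof.

Finally, every inequality in Step 2 is now an equality. All winners bid $w$, so the last sum in \eqref{eq:sum} vanishes. If $b_i\ge\kappa$, then $L_i=0$ and $D_i=0$ almost surely. If $b_i=\xi<\kappa$, then $w<e_\xi$ whenever $L_i=1$, and \eqref{eq:ic} binds on $(\xi,e_\xi)$, so $\E[D_i\mid b_i]=0$. Revenue is $n\kappa$.
\end{proof}

\end{document}
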